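\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\allowdisplaybreaks

\begin{document}

\title{Persistent operators exist only in finite dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no invertible operator on an infinite-dimensional Banach space
is persistent, even if the perturbations are required to be uniformly
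bi-Lipschitz. This settles a recent conjecture. We also show that in infinite
dimensions a generalized hyperbolic periodic point rules out the persistence of
a diffeomorphism, although persistent nonlinear homeomorphisms do exist.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Banach space. A homeomorphism $f : X \to X$ is called
{\em persistent} if for every $\eps > 0$ there is $\delta > 0$ with the
following property: given a homeomorphism $g : X \to X$ with
$\|g - f\|_\infty = \sup_{z \in X} \|g(z) - f(z)\| \leq \delta$ and a point
$x \in X$, there is $y \in X$ such that
$$
\|g^n(y) - f^n(x)\| \leq \eps \ \ \text{ for all } n \in \Z.
$$
In other words, every orbit of $f$ survives small perturbations. The notion is
due to Lewowicz \cite{Lew}, who studied it for expansive systems on compact
manifolds. Throughout, orbits are two-sided, and an {\em operator} is an
invertible bounded linear map.

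\smallskip
The basic examples are the {\em hyperbolic} operators, whose spectrum misses
the unit circle $\T$. The following fact is well known.

\bigskip
\noindent
{\bf Theorem A.} {\it Hyperbolic operators on finite-dimensional spaces are
persistent.}

\bigskip
Indeed, let $P_s$ and $P_u$ be the stable and unstable projections of such an
operator $T$, and let $g = T + \beta$ be a homeomorphism with $\beta$ bounded.
As in \cite{Pug}, the map
$$
h = I + \sum_{k=1}^\infty T^{-k} P_u\, \beta \circ g^{k-1}
      - \sum_{k=0}^\infty T^k P_s\, \beta \circ g^{-k-1}
$$
satisfies $h \circ g = T \circ h$, and $\|h - I\|_\infty$ is at most a constant
times $\|\beta\|_\infty$. By Brouwer's theorem $h$ is onto, and we can take any
$y \in h^{-1}(x)$.

\smallskip
Only the last sentence uses the dimension of $X$, which leads to the question:
{\it Is there a persistent operator on some infinite-dimensional Banach space?}
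It was conjectured in \cite[Conjecture~1]{Per} that a complex Banach space
admits a persistent operator if and only if it is finite-dimensional, and that
the same holds for a stronger variant of persistence. As pointed out there, the
finite-dimensional case was treated by Choi and Lee, and the only missing
implication is that a persistent operator forces the dimension to be finite.

\smallskip
The neighboring stability properties behave in the opposite way. An operator $T$
is {\em generalized hyperbolic} \cite{BCDMP,CGP} if $X$ is the direct sum of
closed subspaces $M$ and $N$ with $T(M) \subset M$ and $T^{-1}(N) \subset N$,
such that $T|_M$ and $T^{-1}|_N$ have spectra in the open unit disc $\D$.
Bernardes and Messaoudi \cite{BM} proved the following result.

\bigskip
\noindent
{\bf Theorem B.} {\it
{\rm (a)} Let $T$ be a generalized hyperbolic operator on a Banach space and
let $\eps > 0$. If $\|\beta\|_\infty$ and $\Lip(\beta)$ are small enough, then
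$T + \beta$ is conjugate to $T$ by a homeomorphism that is $\eps$-close to the
identity.

{\rm (b)} Let $p$ be a fixed point of a $C^1$ diffeomorphism $F$ of a Banach
space $X$ such that $DF_p$ is generalized hyperbolic. There are a homeomorphism
$H$ of $X$ and an open neighborhood $U$ of $p$ such that
$H \circ F = DF_p \circ H$ on $U$, and $H : U \to H(U)$ and its inverse are
H\"older continuous.}

\bigskip
If no Lipschitz condition is imposed on the perturbation, one still has
{\em topological stability}, that is, a semiconjugacy $h$ close to the identity
as above. This holds for every operator with the shadowing property
(Dragi\v{c}evi\'c and Pituk \cite{DP}) and for generalized hyperbolic
diffeomorphisms (Tikhomirov \cite{Tik}). It is noted in \cite{Tik} that
surjectivity of $h$ is no longer automatic in infinite dimensions.

\smallskip
In Section~\ref{Linear} we will prove the conjecture, over both scalar fields
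and in a stronger form: the perturbations that destroy an orbit can be taken
bi-Lipschitz, with a constant that does not depend on their size. Thus, in
infinite dimensions, the semiconjugacy of an operator cannot be chosen onto for
all small perturbations. Moreover, if the Lipschitz constant in Theorem~B(a) is
only assumed to be bounded, then even the existence of nearby orbits fails.

\smallskip
The closest earlier results concern the failure of Brouwer's theorem. For a
hyperbolic operator and arbitrary homeomorphisms, one can remove the fixed point
by using the negligibility of points in infinite dimensions (see \cite{And}).
We do not use this device, which gives no Lipschitz control. In the Lipschitz
category, Benyamini and Sternfeld \cite{BS} and Lin and Sternfeld \cite{LS}
constructed maps without approximate fixed points, and the theorem of \cite{LS}
enters one of our three cases. However, a map without fixed points may well have
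bounded orbits, and all of these have to be excluded.

\smallskip
In Section~\ref{Nonlinear} we will give a second construction, supported near
the origin. It implies that no $C^1$ diffeomorphism of an infinite-dimensional
Banach space with a generalized hyperbolic periodic point is persistent. We will
also exhibit a persistent homeomorphism of $c_0$, which shows that the
conjecture does not extend to nonlinear maps.

\section{Operators on infinite-dimensional spaces are not persistent}
\label{Linear}

We regard complex spaces as real ones, and spectra refer to complexifications.
We write $B(r)$ for the closed ball of radius $r$ about the origin and
$t_+ = \max\{t,0\}$. We fix a $2$-Lipschitz function $\zeta : X \to [0,1]$ that
equals $1$ on $B(3/2)$ and vanishes where $\|x\| \geq 2$. A bounded locally
Lipschitz vector field on $X$ has a complete flow. If the field is
$\ell$-Lipschitz, then its time-one map and the inverse of this map are
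$e^\ell$-Lipschitz.

\smallskip
Let $T$ be an operator on an infinite-dimensional Banach space $X$. Let $Z$ be
the complex Banach space of all bounded real-linear maps $\psi : X \to \C$, and
put $S\psi = \psi \circ T$. Then $S$ is the adjoint of the complexification of
$T$. We denote by $\Sigma(T)$ the set of all $\lambda \in \C$ such that
$S - \lambda$ is not bounded below on any closed subspace of $Z$ of finite
codimension. Clearly, $0 \notin \Sigma(T)$ and
$\Sigma(T^{-1}) = \{\lambda^{-1} : \lambda \in \Sigma(T)\}$.

We need two standard facts of Fredholm theory (see \cite[Chapter~III]{Mul}).
First, $\Sigma(T)$ contains the boundary of the essential spectrum of $T$, and
so it is nonempty. Second, if the essential spectrum of $T$ lies in $\D$, then
$X = Y \oplus N$, where $Y$ and $N$ are closed, $T(Y) = Y$, $T(N) = N$,
$\dim N < \infty$ and $\sigma(T|_Y) \subset \D$. By the first fact, this is the
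case whenever $\Sigma(T) \subset \D$.

\begin{lemma}\label{l1}
Let $\lambda_k \in \Sigma(T)$ and $\eta_k > 0$ for $k \geq 1$. There are
$\psi_k \in Z$ and $e_k \in X$ such that $\|\psi_k\| = 1$, $\|e_k\| \leq 4$,
$\psi_j(e_k) = \delta_{jk}$ and
\begin{equation}\label{eq1}
\|\psi_k T^n - \lambda_k^n \psi_k\| \leq \eta_k \ \ \text{ whenever } |n| \leq k.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $\psi_j$ and $e_j$ have been chosen for $j < k$, and let
$X_0 = \bigcap_{j<k} \ker \psi_j$. Since $X/X_0$ is finite-dimensional, its unit
ball lies in the convex hull of the images of finitely many points of $B(2)$.
Let $D$ be spanned by these points and by $e_1,\ldots,e_{k-1}$. Every
$x \in B(1)$ is then the sum of a vector of $D$ and a vector of $X_0 \cap B(3)$.

The elements of $Z$ that vanish on $D$ form a closed subspace of finite
codimension. It contains unit vectors $\psi_k$ with $\|(S - \lambda_k)\psi_k\|$
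as small as we please, and so we can achieve (\ref{eq1}). The restriction of
$\psi_k$ to $X_0$ has norm at least $1/3$. Hence, there is
$e_k \in X_0 \cap B(4)$ with $|\psi_k(e_k)| = 1$, and it remains to multiply
$\psi_k$ by a unimodular scalar.
\end{proof}

The vector $x = \sum_k k^{-2} e_k$ has norm at most $8$ and satisfies
$\psi_k(x) = k^{-2}$. By (\ref{eq1}),
\begin{equation}\label{eq2}
\|T^n x - T^m x\| \geq k^{-2}\, |\lambda_k^n - \lambda_k^m| - 16\, \eta_k
\ \ \text{ whenever } |n|, |m| \leq k.
\end{equation}

\begin{theorem}\label{t1}
Let $T$ be an operator on an infinite-dimensional Banach space $X$. There is a
constant $L$ such that, for all $\eps, \delta > 0$, there are a point $x \in X$
and a homeomorphism $g : X \to X$ with $\|g - T\|_\infty \leq \delta$,
$\Lip(g) \leq L$, $\Lip(g^{-1}) \leq L$ and
$$
\sup_{n \in \Z} \|g^n(y) - T^n x\| > \eps \ \ \text{ for every } y \in X.
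$$
\end{theorem}

\begin{proof}
By rescaling, we may assume that $\eps = 1$ and $\delta \leq 1/2$, and it is
enough to bound $\|g - T\|_\infty$ by a fixed multiple of $\delta$. The
statement is not affected by an equivalent renorming. It also passes from
$T^{-1}$ to $T$, because
$\|g^{-1} - T\|_\infty \leq \|T\|\, \|g - T^{-1}\|_\infty$. Therefore, there are
three cases to consider: $\Sigma(T)$ meets $\T$; $\Sigma(T)$ has points on both
sides of $\T$; or $\Sigma(T) \subset \D$. The proof has five steps.

\smallskip
By a {\em kick} we mean a composition of three time-one maps of vector fields
on $X$ that are bounded by $\delta/3$ and $\ell$-Lipschitz, where $\ell$ depends
on $T$ but not on $\delta$. The kick is {\em trivial} if the three fields vanish.

\medskip
\noindent {\bf Step 1.} {\it It suffices to find $x \in X$, an interval
$J \subset \Z$ and kicks $k_n$ $(n \in J)$ such that:
\begin{itemize}
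\item[(i)] if $n, m \in J$ and $k_n$ is nontrivial, then either
$\|T^n x - T^m x\| \geq 4$, or $T^n x = T^m x$ and $k_n$, $k_m$ are given by the
same fields;
\item[(ii)] no sequence $(v_n)_{n \in \Z}$ in $B(1)$ satisfies
$v_{n+1} = T k_n(v_n)$ for all $n \in J$.
\end{itemize}}

\medskip
Let $V_{n,1}, V_{n,2}, V_{n,3}$ be the fields of $k_n$, and put $x_n = T^n x$.
For $i = 1,2,3$, define
$$
V_i(z) = \sum \zeta(z - x_n)\, V_{n,i}(z - x_n),
$$
where the sum runs over the distinct points $x_n$ with $k_n$ nontrivial. By (i),
at most one term is nonzero at each point. So, $V_i$ is bounded by $\delta/3$
and is $2(\ell + 1)$-Lipschitz. Let $K$ be the composition of the three time-one
maps, and let $g = T \circ K$. Then $\|g - T\|_\infty \leq \|T\|\, \delta$, and
$g$ is bi-Lipschitz with a constant independent of $\delta$.

If $n \in J$ and $v \in B(1)$, then $K(x_n + v) = x_n + k_n(v)$, since the
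trajectories involved stay within $3/2$ of $x_n$. Hence, if an orbit of $g$
stayed within distance $1$ of $(x_n)$, then $v_n = g^n(y) - x_n$ would
contradict (ii).

\medskip
\noindent {\bf Step 2.} {\it The theorem holds if there is
$\lambda \in \Sigma(T) \cap \T$.}

\medskip
Put $w = \delta/12$. Since the powers of $\lambda$ accumulate at $1$, there is
$N$ such that $w \sum_{n=0}^{N-1} (\re \lambda^n)^2 \geq 4$. Take $\psi_1$ and
$e_1$ from Lemma~\ref{l1} with $\lambda_1 = \lambda$ and $\eta_1 = 1/(2N)$. For
$n \in J = \{0,\ldots,N-1\}$, let $k_n$ be the translation by
$w\, (\re \lambda^n)\, e_1$.

Choose $x$ outside the finitely many subspaces $\ker(T^n - T^m)$, $n,m \in J$,
that are different from $X$. If $T^n x = T^m x$, then $T^n = T^m$, and so
$\lambda^n = \lambda^m$. Thus, (i) holds for a large multiple of $x$. For a
sequence as in (ii), the numbers $a_n = \re(\lambda^{-n} \psi_1(v_n))$ would lie
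in $[-1,1]$ and satisfy
$$
a_{n+1} \geq a_n + w\, (\re \lambda^n)^2 - 2\eta_1 \ \ \ (n \in J).
$$
This gives $a_N - a_0 \geq 3$, which is impossible.

\medskip
\noindent {\bf Step 3.} {\it The theorem holds if there are
$\lambda, \mu \in \Sigma(T)$ with $|\lambda| < 1 < |\mu|$.}

\medskip
Let $\ell_\infty$ be the space of bounded complex sequences, and consider
$$
\Delta = \Big\{u \in \ell_\infty : u_j \geq 0 \text{ for all } j
                \text{ and } \sum_j u_j \leq 1\Big\}
$$
with the supremum metric. This set is convex and is not totally bounded. Lin and
Sternfeld \cite{LS} proved that every such subset of a normed space has a
Lipschitz self-map with no approximate fixed points. So, there are
$\Theta : \Delta \to \Delta$ and constants $p, c > 0$ with $\Lip(\Theta) \leq p$
and
\begin{equation}\label{eq3}
\|\Theta(u) - u\|_\infty \geq c \ \ \text{ for all } u \in \Delta.
\end{equation}
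For $y \in \ell_\infty$, let $t(y)$ be the least $t \geq 0$ with
$\sum_j (|y_j| - t)_+ \leq 1$. The function $t$ is $1$-Lipschitz, and so
$r(y) = ((|y_j| - t(y))_+)_j$ defines a $2$-Lipschitz retraction of
$\ell_\infty$ onto $\Delta$. Fix $0 < \theta < c/(8p + 4)$ and put
$Q(u) = ((u_j - \theta)_+)_j$ for $u \in \Delta$. Then
$\|Q(u) - u\|_\infty \leq \theta$ and $\|Q(u)\|_1 \leq 1$. Since $Q(u)$ has at
most $1/\theta$ nonzero entries, $Q$ is $(2/\theta)$-Lipschitz from $\Delta$
into $\ell_1$.

Put $w = \delta/12$. We apply Lemma~\ref{l1} with $\lambda_k = \lambda$ for odd
$k$, $\lambda_k = \mu$ for even $k$, and $\eta_k = \eta$, where $\eta$ will be
small. Define $a, b : X \to \ell_\infty$ by
\begin{equation}\label{eq4}
a(v) = \big(\psi_{2j-1}(v)/w\big)_{j \geq 1}, \ \ \ \
b(v) = \big(\psi_{2j}(v)/w\big)_{j \geq 1}.
\end{equation}
We take $J = \Z$, with $k_n$ trivial for $n \neq 0$. The kick $k_0$ follows, in
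this order, the two fields
$$
v \mapsto w \sum_j \big[Q r (b(v))\big]_j\, e_{2j-1}
\ \ \ \text{ and } \ \ \
v \mapsto - w \sum_j \big[Q \Theta r (a(v))\big]_j\, e_{2j}.
$$
They are bounded by $4w = \delta/3$, and their Lipschitz constants do not depend
on $w$.

To check (i), use (\ref{eq2}) with $m = 0$, taking $k = 2n$ if $n > 0$ and
$k = 2|n| - 1$ if $n < 0$. The numbers $k^{-2} |\lambda_k^n - 1|$ obtained in
this way have a positive infimum. So, for small $\eta$, a large multiple of the
vector in (\ref{eq2}) satisfies (i).

Suppose that $(v_n)$ is as in (ii), and let $v' = k_0(v_0)$. The backward
$T$-orbit of $v_0$ lies in $B(1)$ and the forward $T$-orbit of $v'$ lies in
$B(2)$. Iterating (\ref{eq1}) with $n = 1$ along these orbits, we obtain
$$
|\psi_{2j-1}(v_0)| \leq \frac{\eta}{1 - |\lambda|}
\ \ \ \text{ and } \ \ \
|\psi_{2j}(v')| \leq \frac{2\eta}{|\mu| - 1}\cdot
$$
Thus, for small $\eta$, we have $\|a(v_0)\|_\infty \leq \theta$ and
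$\|b(v')\|_\infty \leq \theta$. Put $u = r(b(v_0))$. By biorthogonality, the
first field does not change $b$ and the second does not change $a$, so that
$$
a(v') = a(v_0) + Q(u), \ \ \ \ b(v') = b(v_0) - Q \Theta r(a(v')).
$$
The first equality gives $\|a(v') - u\|_\infty \leq 2\theta$, whence
$\|r(a(v')) - u\|_\infty \leq 4\theta$. The second one then gives
$\|b(v_0) - \Theta(u)\|_\infty \leq (4p + 2)\theta$. Applying $r$, we get
$\|u - \Theta(u)\|_\infty \leq (8p + 4)\theta < c$, which contradicts
(\ref{eq3}).

\medskip
\noindent {\bf Step 4.} {\it Let $A$ be an operator on an infinite-dimensional
Banach space $Y$ with $\|A\| < 1$. There are maps $h_n : Y \to Y$ $(n < 0)$,
each a composition of three time-one maps of vector fields with a common bound
and a common Lipschitz constant, such that no bounded sequence
$(v_n)_{n \leq 0}$ satisfies $v_{n+1} = A h_n(v_n)$ for all $n < 0$.}

\medskip
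Put $R = \|A^{-1}\| > 1$, $G = 4R$ and $M = 20R$. Choose closed subspaces
$Y_1 \supset Y_2 \supset \cdots$ of $Y$, each of codimension one in the
preceding one, with $\bigcap_j Y_j = \{0\}$. For this purpose, it is enough to
cut an infinite-dimensional separable closed subspace by a sequence of
functionals that separates its points. Write $Y_j^n = A^n(Y_j)$.

We divide the negative integers into blocks $J_j = [s_j, m_j]$, $j \geq 1$.
Starting from $s_0 = 0$, put $m_j = s_{j-1} - 1$, choose an integer $t_j$ with
\begin{equation}\label{eq5}
m_j - t_j - 1 \geq j\, G^{|m_j|},
\end{equation}
and put $s_j = 4 t_j$. For $n \in J_j$, choose $u_n \in Y_j^n$ with
$\|u_n\| \leq 2$ and $\dist(u_n, Y_{j+1}^n) = 1$. We fix the signs so that the
vectors $A^{-n} u_n$, $n \in J_j$, all lie on the same side of $Y_{j+1}$ in
$Y_j$. Let $f_n \in Y^*$ have norm one, vanish on $Y_{j+1}^n$ and satisfy
$f_n(u_n) = 1$. Put $d_n(v) = \dist(v, Y_j^n)$.

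If $s_j \leq n < m_j$, then
$c_n = f_{n+1}(A u_n) = \dist(A u_n, Y_{j+1}^{n+1})$ belongs to $[1/R, 1]$. The
functional $f_{n+1} A - c_n f_n$ vanishes on $Y_j^n$ and has norm at most $2$.
Hence,
\begin{equation}\label{eq6}
|f_{n+1}(Av) - c_n f_n(v)| \leq 2 d_n(v)
\ \ \text{ and } \ \
d_n(v)/R \leq d_{n+1}(Av) \leq d_n(v).
\end{equation}

The first field of $h_n$ is $\omega(\|v\|)\, v$. Here $\omega$ is a Lipschitz
function with $\omega \leq \ln G$ everywhere, $\omega = \ln G$ on $[0,1]$,
$\omega \leq 0$ on $[2,\infty)$, $\omega = -\ln M$ on $[2,M]$ and $\omega = 0$
on $[M+1,\infty)$. Its time-one map $\pi$ multiplies each vector by a factor in
$(0,G]$, maps $B(M)$ into $B(2)$ and satisfies
\begin{equation}\label{eq7}
\min\{1, G\|v\|\} \leq \|\pi(v)\| \leq \max\{\|v\|, 2\}.
\end{equation}
Let $\chi : Y \to [0,1]$ be Lipschitz, equal to $1$ on $B(19R)$ and to $0$
outside $B(M)$. For $s_j \leq n < m_j$, the second and third fields are
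$$
\chi(v)\, (\ln \kappa_n)\, f_n(v)\, u_n \ \ \text{ and } \ \
3R\, \chi(v)\, d_n(v)\, u_n,
\ \ \text{ where } \
\kappa_n = \begin{cases} 1/(RG^2) & \text{if } n < t_j,\\
                         R & \text{if } n \geq t_j. \end{cases}
$$
For $n = m_j$, the second field is zero and the third is
$\chi(v)\, (1 - \|v - f_n(v) u_n\|)_+\, u_n$. All bounds and Lipschitz constants
are independent of $n$. Trajectories of the second and then the third field that
start in $B(2)$ stay in $B(18R)$. So, for $v \in B(M)$ and $z = \pi(v)$,
\begin{equation}\label{eq8}
h_n(v) = \begin{cases}
z + \big((\kappa_n - 1) f_n(z) + 3R\, d_n(z)\big)\, u_n
   & \text{if } s_j \leq n < m_j,\\
z + (1 - \|z - f_n(z) u_n\|)_+\, u_n & \text{if } n = m_j.
\end{cases}
\end{equation}

Now, suppose that $(v_n)_{n \leq 0}$ is bounded and $v_{n+1} = A h_n(v_n)$.
Since $\|h_n(v)\| \leq \max\{\|v\|, M\}$ and $\|A\| < 1$, all $v_n$ lie in
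$B(M)$, and (\ref{eq8}) applies to them. We claim that
\begin{equation}\label{eq9}
v_{s_{i-1}} \in Y_i^{s_{i-1}} \ \ \text{ for all } i \geq 1.
\end{equation}
Assume that, for some $i$, the distance from this vector to this subspace is
$\gamma > 0$. If $n \in J_j$ and $j \geq i$, then $u_n \in Y_i^n$, and so
$\dist(v_{n+1}, Y_i^{n+1}) \leq G \dist(v_n, Y_i^n)$. Since $Y_j \subset Y_i$,
it follows that $d_n(v_n) \geq \gamma\, G^{-|n|}$ for all such $n$. Therefore,
the ratios $\rho_n = f_n(v_n)/d_n(v_n)$ are defined and
\begin{equation}\label{eq10}
|\rho_n| \leq M G^{|n|}/\gamma \ \ \ (n \in J_j,\ j \geq i).
\end{equation}
Let $s_j \leq n < m_j$ and $d = d_n(\pi(v_n))$. By (\ref{eq8}),
$f_n(h_n(v_n)) = (\kappa_n \rho_n + 3R)\, d$ and $d_n(h_n(v_n)) = d$. By
(\ref{eq6}),
$$
f_{n+1}(v_{n+1}) \geq (c_n \kappa_n \rho_n + 1)\, d
\ \ \text{ and } \ \ d/R \leq d_{n+1}(v_{n+1}) \leq d.
$$
Writing $\rho^- = (-\rho)_+$, we deduce three rules:
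\begin{itemize}
\item $\rho_{n+1}^- \leq R \kappa_n\, \rho_n^-$;
\item if $\kappa_n \rho_n^- \leq 1$, then $\rho_{n+1} \geq 0$;
\item if $\rho_n \geq 0$, then $\rho_{n+1} \geq \kappa_n \rho_n/R + 1$.
\end{itemize}
There are $3|t_j|$ steps from $s_j$ to $t_j$. By the first rule and
(\ref{eq10}),
$$
\rho_{t_j}^- \leq G^{-6|t_j|} \cdot M G^{4|t_j|}/\gamma \leq 1/R
$$
for large $j$. The second rule gives $\rho_{t_j + 1} \geq 0$. The third rule and
(\ref{eq5}) then give $\rho_{m_j} \geq j\, G^{|m_j|}$. For large $j$ this
contradicts (\ref{eq10}), and our claim is proved.

By (\ref{eq9}), the sequence enters the block $J_j$ in $Y_{j+1}^{s_j}$. Both
$f_n$ and $d_n$ vanish on $Y_{j+1}^n$. Hence, $h_n(v_n) = \pi(v_n)$ for
$s_j \leq n < m_j$, while for $n = m_j$ we have
$$
h_n(v_n) = z + (1 - \|z\|)_+\, u_n, \ \ \text{ where } z = \pi(v_n)
\text{ and } f_n(z) = 0.
$$
Applying $f_n$, we see that the norm of this vector is at least
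$(1 - \|z\|)_+$. It is then also at least $\|z\|/3$, and so it is at least
$1/4$. Thus, $\|v_{s_{j-1}}\| \geq 1/G$ for every $j \geq 1$.

In particular, the sequence enters each block with norm at least $1/G$. By
(\ref{eq7}), $\|\pi(v_n)\| \geq 1$ throughout the block, and so the term
$(1 - \|z\|)_+$ above is in fact zero. Consequently, $v_{n+1}$ is a positive
multiple of $A v_n$ for every $n < 0$. Now (\ref{eq9}) gives
$v_0 \in \bigcap_j Y_j = \{0\}$, whereas $\|v_0\| \geq 1/G$. This contradiction
completes Step~4.

\medskip
\noindent {\bf Step 5.} {\it The theorem holds if $\Sigma(T) \subset \D$.}

\medskip
Write $X = Y \oplus N$ as at the beginning of this section, and let $P$ be the
projection onto $Y$, which commutes with $T$. After renorming, $\|P\| = 1$ and
$A = T|_Y$ has norm less than $1$. Let $J$ be the set of negative integers. We
obtain $k_n$ by replacing each field $U$ of $h_n$ by $v \mapsto w\, U(Pv/w)$,
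where $w > 0$ is so small that these fields are bounded by $\delta/3$. The
Lipschitz constants do not increase. If $(v_n)$ were as in (ii), then
$(Pv_n/w)_{n \leq 0}$ would contradict Step~4.

Finally, take $\lambda \in \Sigma(T)$ and apply (\ref{eq2}) with all $\lambda_k$
equal to $\lambda$. For $n < m < 0$ and $k = |n|$, the right-hand side is at
least $k^{-2} |\lambda|^{-k} (1 - |\lambda|) - 16\eta_k$. This has a positive
infimum if the $\eta_k$ are small, and so a large multiple of $x$ satisfies (i).
\end{proof}

\begin{corollary}\label{c1}
An operator on a real or complex Banach space $X$ is persistent if and only if
$X$ is finite-dimensional and the operator is hyperbolic.
\end{corollary}

\begin{proof}
By Theorems~A and~\ref{t1}, it only remains to consider a nonhyperbolic operator
$T$ on a finite-dimensional space. There are then $\lambda \in \T$, a unit vector
$\psi_1 \in Z$ with $\psi_1 T = \lambda \psi_1$, and, after rotating $\psi_1$, a
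unit vector $e_1$ with $\psi_1(e_1) = 1$. Steps~1 and~2 apply without change.
\end{proof}

\begin{remark}
The logic of Step~4 is that of Yablo's paradox \cite{Yab}. Each block supplies a
new vector exactly when the earlier blocks have not supplied one, and there is
no first block.
\end{remark}

\section{Persistence of nonlinear maps}\label{Nonlinear}

The perturbations in Theorem~\ref{t1} are placed along an orbit that lies far
from the origin. To treat periodic points of nonlinear maps, we need
perturbations supported near the origin, and we give up the Lipschitz bound.

\begin{theorem}\label{t2}
Let $T$ be an operator on an infinite-dimensional Banach space $X$, and put
$c = 2\max\{1, \|T^{-1}\|\}$. For all $r, \delta > 0$, there is a homeomorphism
$K : X \to X$, equal to the identity outside $B(cr)$, such that
$\|K - I\|_\infty \leq \delta$ and no orbit of $T \circ K$ is contained in
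$B(r)$.
\end{theorem}

\begin{proof}
We may assume that $r = 1$ and $\delta \leq 1/2$. We will construct $K$, equal
to the identity outside $B(2)$, when there is $\lambda \in \Sigma(T)$ with
$|\lambda| \leq 1$. Otherwise, we apply this construction to $T^{-1}$ with a
smaller $\delta$ and use $T^{-1} \circ K^{-1} \circ T$. Put
$$
\nu = e^{-\delta/10} \lambda, \ \ \ \Lambda = 2 + \frac{5}{|\nu|}, \ \ \
M = \frac{4\Lambda + 1}{1 - |\nu|}, \ \ \ w = \frac{\delta}{20M}\cdot
$$

We first define two maps from $\ell_\infty$ into the real space $\ell_1$. Let
$q(y) = \limsup_j |y_j|$. On the open set $\{q < 3\}$, the sum
$$
\tau(y) = \sum_{j=1}^\infty
          \min\Big\{1, \Big(\sup_{i \geq j} |y_i| - 3\Big)_+\Big\}
$$
is locally finite, and so $\tau$ is locally Lipschitz there. Note that
\begin{equation}\label{eq11}
|y_j| \geq 4 \ \text{ implies } \ \tau(y) \geq j.
\end{equation}
Let $W(y) = 0$ if $q(y) \geq 1$, and otherwise
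$$
W(y)_j = \Lambda\, (1 - q(y))\, \min\big\{1, (2 - |j - \tau(y) - 2|)_+\big\}.
$$
Then $W$ is locally Lipschitz and $\|W(y)\|_1 \leq 4\Lambda$. If $q(y) = 0$,
then $W(y)_j = \Lambda$ for some $j \geq \tau(y) + 1$. Next, put
$E(y)_j = \operatorname{sgn}(\re y_j)\, (|\re y_j| - 1)_+$. Let $D(y) = 0$ if
$q(y) \geq 1/2$, and otherwise
$$
D(y) = - M\, (1 - 2q(y))\, \frac{E(y)}{\max\{1, \|E(y)\|_1\}}\cdot
$$
The map $D$ is locally Lipschitz too, and $\|D(y)\|_1 \leq M$. Let $\rho$ be the
time-one map of $y' = D(y)$ on $\ell_\infty$. It does not increase the modulus
of any coordinate. If $\|y\|_1 \leq M$, then along the solution
$m = \|E(y)\|_1$ satisfies $m' = -M \min\{m,1\}$ and $m(0) \leq M$. So,
$m(1) \leq 1$ and
\begin{equation}\label{eq12}
|\re \rho(y)_j| \leq 2 \ \ \text{ for all } j.
\end{equation}

Apply Lemma~\ref{l1} with $\lambda_k = \lambda$ and
$\eta_{2j-1} = \eta_{2j} = 2^{-j-1} w$, and define $a$ and $b$ by (\ref{eq4}).
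We multiply each of the five fields
\begin{gather*}
w \sum_j D(b(x))_j\, e_{2j}, \ \ \ \ w \sum_j W(a(x))_j\, e_{2j},\\
w \sum_j D(a(x))_j\, e_{2j-1}, \ \ \ \ w \sum_j W(b(x))_j\, e_{2j-1},
\ \ \ \ -\frac{\delta}{10}\, x
\end{gather*}
by $\zeta(x)$, and we let $K$ follow them in this order, each for time one. Each
of the resulting fields is bounded by $\delta/5$. Hence,
$\|K - I\|_\infty \leq \delta$, and the cutoff has no effect on trajectories
that start in $B(1)$.

Suppose that $(x_n)_{n \in \Z}$ is an orbit of $T \circ K$ in $B(1)$, and write
$a^n = a(x_n)$ and $b^n = b(x_n)$. The first four fields change these
coordinates into
$$
\tilde{b}^n = \rho(b^n) + W(a^n) \ \ \text{ and } \ \
\tilde{a}^n = \rho(a^n) + W(\tilde{b}^n).
$$
By (\ref{eq1}),
\begin{equation}\label{eq13}
|a^{n+1}_j - \nu\, \tilde{a}^n_j| \leq 2^{-j} \ \ \text{ and } \ \
|b^{n+1}_j - \nu\, \tilde{b}^n_j| \leq 2^{-j}.
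\end{equation}
In particular,
$|a^{n+1}_j| \leq |\nu|\, |a^n_j| + W(\tilde{b}^n)_j + 2^{-j}$. Since
$(a^n_j)_n$ is bounded, we can iterate this inequality backwards and sum over
$j$ to obtain $\|a^n\|_1 \leq M$. Likewise, $\|b^n\|_1 \leq M$.

Now (\ref{eq12}) applies. There is $j \geq \tau(a^n) + 1$ with
$|\tilde{b}^n_j| \geq \Lambda - 2 \geq 4$, and so
$\tau(\tilde{b}^n) \geq \tau(a^n) + 1$ by (\ref{eq11}). In the same way, there
is $j \geq \tau(\tilde{b}^n) + 1$ with $|\tilde{a}^n_j| \geq \Lambda - 2$, and
(\ref{eq13}) gives $|a^{n+1}_j| \geq 4$. Therefore,
$$
\tau(a^{n+1}) \geq \tau(a^n) + 2 \ \ \text{ for all } n \in \Z.
$$
This is impossible, since the numbers $\tau(a^n)$ are finite and nonnegative.
\end{proof}

\begin{theorem}\label{t3}
Let $F$ be a $C^1$ diffeomorphism of an infinite-dimensional Banach space $X$.
If $F$ has a periodic point $p$ of least period $m$ such that $D(F^m)_p$ is
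generalized hyperbolic, then $F$ is not persistent.
\end{theorem}

\begin{proof}
Put $T = D(F^m)_p$, and let $H$ and $U$ be given by Theorem~B(b) for $F^m$.
Since $T$ fixes $H(p)$, we may subtract this vector from $H$ and assume that
$H(p) = 0$. Choose $r > 0$ so small that $B(cr) \subset H(U)$, the set
$V = H^{-1}(B(cr))$ is disjoint from $F^j(V)$ for $0 < j < m$, and $F$ is
Lipschitz on $V$. Choose $\eps > 0$ such that $H$ maps $p + B(\eps)$ into
$B(r)$.

Given $\delta > 0$, take $K$ from Theorem~\ref{t2} and put
$g = F \circ H^{-1} \circ K \circ H$. This homeomorphism equals $F$ outside $V$.
Since $K(B(cr)) = B(cr)$ and $F \circ H^{-1}$ is uniformly continuous on
$B(cr)$, the distance $\|g - F\|_\infty$ tends to $0$ with $\delta$. Moreover,
$$
H \circ g^m = T \circ K \circ H \ \ \text{ on } V.
$$
If the $g$-orbit of a point $y$ stayed within $\eps$ of the $F$-orbit of $p$,
then $(H(g^{mn}(y)))_{n \in \Z}$ would be an orbit of $T \circ K$ in $B(r)$.
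\end{proof}

\begin{remark}
For the maps $g$ in this proof, a semiconjugacy $h$ with
$h \circ g = F \circ h$ and $\|h - I\|_\infty \leq \eps$ cannot take the value
$p$. Thus, for the diffeomorphisms of Theorem~\ref{t3}, the semiconjugacies in
the topological stability theorem of \cite{Tik} cannot all be chosen onto.
\end{remark}

Finally, we show that some hypothesis on the map is needed.

\begin{theorem}\label{t4}
The real space $c_0$ admits a persistent bi-Lipschitz homeomorphism.
\end{theorem}

\begin{proof}
Let $C$ be the union of the integer translates of the ternary Cantor set. Define
$v = 0$ on $C$, and $v(t) = (-1)^j (t - a)^2 (b - t)^2$ on each gap $(a,b)$ of
$C$ of length $3^{-j}$. Then $v$ is $1$-periodic and $\Lip(v) < 1/2$. Put
$\varphi(t) = t + v(t)$ and $f(x) = (\varphi(x_i))_i$ for $x \in c_0$. Since
$\varphi(0) = 0$, the map $f$ is a bi-Lipschitz homeomorphism of $c_0$.

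Call a real sequence $(s_n)_{n \in \Z}$ a {\em $\delta$-chain} if
$|s_{n+1} - \varphi(s_n)| \leq \delta$ for all $n$. Since $\varphi$ is
increasing, a $\delta$-chain cannot pass downwards through a point where
$v > \delta$, nor upwards through a point where $v < -\delta$. We call a pair
consisting of one point of each kind a {\em wall}. No $\delta$-chain has terms
on both sides of a wall.

Fix $0 < \eps < 1$. We claim that there is $\delta > 0$ such that for each
$t \in \R$ there are $m \in \Z$ and $s \in \R$ for which
\begin{equation}\label{eq14}
|s_n - \varphi^n(t)| \leq 2\eps \ \text{ for all } n \in \Z,
\text{ whenever } (s_n) \text{ is a $\delta$-chain with } s_m = s,
\end{equation}
and that we can take $m = s = 0$ if $|t|$ is small enough.

The function $v$ changes sign infinitely often near every point of $C$, and on
both sides of $0$. By periodicity and compactness, if $\delta$ is small, then
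for every $c \in C$ the interval $(c - \eps, c + \eps)$ contains two walls and a
point $s(c)$ between them, with $s(0) = 0$. If $t$ belongs to $C$ or to a gap of
length at most $\eps$, take $m = 0$ and $s = s(c)$, where $c$ is a point of $C$
nearest to $t$. If $t$ lies between the two walls around $0$, then $m = s = 0$
works as well.

Up to integer translations, only finitely many gaps $(a,b)$ remain. Assume that
$v > 0$ on $(a,b)$, the other case being symmetric. Take a compact interval
$J \subset (a,b)$ that meets every orbit in the gap, and an integer $N \geq 1$
with $\varphi^N(J) \subset (b - \eps, b)$ and
$\varphi^{-N}(J) \subset (a, a + \eps)$. Given $t \in (a,b)$, choose $m$ with
$s = \varphi^m(t) \in J$. If $\delta$ is small, independently of $t$, then every
$\delta$-chain with $s_m = s$ satisfies the inequality in (\ref{eq14}) for
$|n - m| \leq N$, and also $s_{m+N} \in (b - \eps, b)$ and
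$s_{m-N} \in (a, a + \eps)$. We may further assume that $v > \delta$ at
$b - \eps$ and at $a + \eps$, and that $v < -\delta$ somewhere in
$(b, b + \eps)$ and somewhere in $(a - \eps, a)$. Then the chain stays within
$\eps$ of $b$ for $n \geq m + N$, and within $\eps$ of $a$ for $n \leq m - N$.
This proves our claim.

Now let $g$ be a homeomorphism of $c_0$ with $\|g - f\|_\infty \leq \delta$, and
let $x \in c_0$. Choose $(m_i, s^i)$ as in (\ref{eq14}) for $t = x_i$, taking
$(0,0)$ for all $i$ outside a finite set $I$. Each coordinate of an orbit of $g$
is a $\delta$-chain. Since there are walls near every integer, it stays within
$3$ of its initial value. Hence, the continuous map
$$
y \in \R^I \subset c_0 \ \mapsto \ \big((g^{m_i}(y))_i\big)_{i \in I} \in \R^I
$$
is at bounded distance from the identity. By Brouwer's theorem, it takes the
value $(s^i)_{i \in I}$ at some point $y$. By (\ref{eq14}),
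$\|g^n(y) - f^n(x)\| \leq 2\eps$ for all $n \in \Z$.
\end{proof}

This example relies on the supremum norm, and it leaves the following question
open: {\it Does an infinite-dimensional Hilbert space admit a persistent
homeomorphism?}

\begin{thebibliography}{99}

\bibitem{And} R. D. Anderson,
{\it Strongly negligible sets in Fr\'echet manifolds},
Bull. Amer. Math. Soc. {\bf 75} (1969), 64--67.

\bibitem{BS} Y. Benyamini and Y. Sternfeld,
{\it Spheres in infinite-dimensional normed spaces are Lipschitz contractible},
Proc. Amer. Math. Soc. {\bf 88} (1983), 439--445.

\bibitem{BCDMP} N. C. Bernardes Jr., P. R. Cirilo, U. B. Darji, A. Messaoudi and
E. R. Pujals, {\it Expansivity and shadowing in linear dynamics},
J. Math. Anal. Appl. {\bf 461} (2018), 796--816.

\bibitem{BM} N. C. Bernardes Jr. and A. Messaoudi,
{\it A generalized Grobman-Hartman theorem},
Proc. Amer. Math. Soc. {\bf 148} (2020), 4351--4360.

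\bibitem{CGP} P. Cirilo, B. Gollobit and E. Pujals,
{\it Dynamics of generalized hyperbolic linear operators},
Adv. Math. {\bf 387} (2021), 107830.

\bibitem{DP} D. Dragi\v{c}evi\'c and M. Pituk,
{\it Shadowing and topological stability via generalized pseudo-hyperbolicity in
autonomous and nonautonomous linear dynamics}, arXiv:2610.08426 (2026).

\bibitem{Lew} J. Lewowicz, {\it Persistence in expansive systems},
Ergodic Theory Dynam. Systems {\bf 3} (1983), 567--578.

\bibitem{LS} P. K. Lin and Y. Sternfeld,
{\it Convex sets with the Lipschitz fixed point property are compact},
Proc. Amer. Math. Soc. {\bf 93} (1985), 633--639.

\bibitem{Mul} V. M\"uller,
{\it Spectral Theory of Linear Operators and Spectral Systems in Banach
Algebras}, second edition, Birkh\"auser, Basel, 2007.

\bibitem{Per} {\it Persistence and shadowing for linear operators},
preprint, arXiv:2612.23589 (2026).

\bibitem{Pug} C. C. Pugh, {\it On a theorem of P. Hartman},
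Amer. J. Math. {\bf 91} (1969), 363--367.

\bibitem{Tik} S. Tikhomirov,
{\it Discontinuous generalized hyperbolicity and structural stability},
arXiv:2610.04179 (2026).

\bibitem{Yab} S. Yablo, {\it Paradox without self-reference},
Analysis {\bf 53} (1993), 251--252.

\end{thebibliography}

\end{document}
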